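# Contrast-robust, parameter-free immersed finite elements of any order in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Wang, Chen and Li proved optimal error estimates for a parameter-free nonconforming immersed finite element (IFE) method of degree one in the plane. Their constants depend on the coefficient contrast. We show that this dependence is unavoidable, because their space locks. We then construct a symmetric, parameter-free IFE method of any degree in any dimension, for variable anisotropic coefficients. Its energy and $L^2$ errors are optimal, with constants independent of the contrast and of how the interface cuts the mesh. It uses no ghost penalty, gradient-jump stabilization or cell merging. In the plane, the lowest-order method can be realized with one unknown per edge.

## 1. Introduction

Let $d\ge2$ and $k\ge1$, and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polytope. Let $\phi\in C^{k+1}(\overline\Omega)$ have zero set $\Gamma\Subset\Omega$, with $\nabla\phi\ne0$ on $\Gamma$. Assume that $\Omega_1=\{\phi<0\}$ and $\Omega_2=\{\phi>0\}$ are connected and that one of them has closure in $\Omega$.

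Let $A_1,A_2\in C^k(\overline\Omega)$ be symmetric, uniformly positive definite matrix fields, and let $\beta_1\ge\beta_2>0$ be constants. The *contrast* is $\kappa=\beta_1/\beta_2$. Put $\beta=\beta_s$ and $A=A_s$ on $\Omega_s$. Given $f\in L^2(\Omega)$, let $u\in H_0^1(\Omega)$ solve
$$(\beta A\nabla u,\nabla v)=(f,v)\qquad\forall v\in H^1_0(\Omega).\tag{1.1}$$
We write $\|\cdot\|_D$ for the $L^2(D)$ norm, omit $D=\Omega$, and set
$$E_m(u)=\sum_{s=1,2}\beta_s^{1/2}\|\nabla u\|_{H^m(\Omega_s)}.$$
We call a method *robust* if its energy error is at most $Ch^kE_k(u)$, with $C$ independent of $\beta_1,\beta_2$ and of the position of $\Gamma$ in the mesh.

### Previous results

- **Lowest-order IFE.** Ji, Wang, Chen and Li [1, Theorems 5.8, 5.9] proved $O(h)$ energy and $O(h^2)$ $L^2$ bounds for $d=2$, with edge means as unknowns. Ji [2] extended this to $d=3$ and tensor coefficients. Qin and Ji [3] treat nodal elements on quadrilaterals and hexahedra. These bounds are not uniform in $\kappa$.
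- **Robust IFE.** Guzmán, Sánchez and Sarkis [4] proved robust energy and $L^2$ bounds for $d=2$, $k=1$ and piecewise constant scalar coefficients. They also describe a three-dimensional extension of the method. They use a sufficiently large penalty parameter and a penalty on gradient jumps.
- **Higher-order IFE.** Arbitrary degree has been analysed for $d=2$ [5, 6, 7], to my knowledge without robust bounds. The robust estimates of [8] are for fitted meshes. The condition number bound in [6] is $O(\kappa^6h^{-2})$; its authors observe quadratic growth in $\kappa$ numerically and leave the proof open.
- **Other unfitted methods.** Robust methods that double the unknowns on cut elements are known, also at high order. They rely on ghost penalties [9, 10] or cell agglomeration [11].

### New results

1. Theorem 1 gives robust energy and $L^2$ estimates for all $k$ and $d$ and for tensor coefficients. Shape functions are built element by element, and each local space has dimension $\dim\mathbb P_k$. To my knowledge this is the first error analysis of arbitrary-degree IFE for $d\ge3$, even at fixed contrast. I also know of no earlier robust high-order unfitted method without ghost penalties or merging.
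2. The condition number in an $L^2$-stable basis is $O(\kappa^2h^{-2})$, uniformly in the cut.
3. For $d=2$, $k=1$, contrast-independent bounds hold with the local shape functions of [1] and the same number of unknowns (Corollary 2).
4. No method based on the triangular space of [1] is robust (Proposition 10).

The main idea is a trace inequality weighted by the distance to the interface, which holds on arbitrarily small cut pieces (Lemma 3). Because of it, small cuts do no harm to jumps that vanish on the interface. We construct an optimal approximant whose jumps between cut elements all have this property.

Several tools are borrowed. The Bassi–Rebay type lifting is used as in [1]. Local Cauchy problems and source corrections come from [5, 6], discrete level sets from [2], and the straightening map from [12]. Division by the level set function comes from [13]. Taking the approximant's interface trace from the side with the larger coefficient follows [4].

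We treat simplicial meshes only and assume that integrals over polytopes are exact. We do not claim a robust flux estimate as in [9].

## 2. The method

Throughout, $a\lesssim b$ means $a\le Cb$, and $h\le h_0$. The constants $C$ and $h_0$ depend only on $\Omega,\phi,A_1,A_2,k$, shape regularity, and the fixed quantities $C_0,C_f,\nu,\chi$ below. They never depend on $\beta_1,\beta_2$ or on the cut.

### 2.1 Straightening the interface

Let $\mathcal T_h$ be a conforming shape-regular simplicial mesh, with element and face diameters $h_T,h_F$ and $h=\max h_T$. Let $\phi_h$ be continuous, piecewise affine and nonzero at all vertices, with
$$\|\phi-\phi_h\|_{L^\infty(T)}\le C_0h_T^2 .$$
One can take the nodal interpolant and perturb any zero values slightly. An inverse inequality gives $|\nabla(\phi-\phi_h)|\lesssim h_T$.

Set $\Omega_{1,h}=\{\phi_h<0\}$, $\Omega_{2,h}=\{\phi_h>0\}$, $T_s=T\cap\Omega_{s,h}$, and $\beta_h=\beta_s$ on $\Omega_{s,h}$. An element or face is *cut* if $\phi_h$ changes sign on it. Cut elements do not touch $\partial\Omega$, and on them $|\phi_h|\lesssim h_T$ and $|\nabla\phi_h|\simeq1$. Uncut elements that touch each other lie in the same phase.

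Fix a smooth field $\nu$ with $\nu\cdot\nabla\phi>0$ on $\Gamma$. The implicit function theorem gives a $C^{k+1}$ function $\mu(x,t)$, for small $|t|$ and $x$ in a neighbourhood $U\Subset\Omega$ of $\Gamma$, with
$$\phi(x+\mu(x,t)\nu(x))=\phi(x)+t,\qquad\mu(x,0)=0.$$
Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $\Gamma$, and define
$$\Psi(x)=x+\chi(x)\,\mu\big(x,\phi_h(x)-\phi(x)\big)\,\nu(x).$$
Since $|\mu|+|\nabla_x\mu|\lesssim|t|$,
$$|\Psi-\mathrm{id}|\lesssim h^2,\qquad|D\Psi-I|\lesssim h,\qquad\|\Psi\|_{C^{k+1}(T)}\lesssim1.\tag{2.1}$$
Thus $\Psi-\mathrm{id}$ is a contraction with compact support in $\Omega$, and $\Psi$ is a bi-Lipschitz map of $\Omega$ onto itself. We have $\phi\circ\Psi=\phi_h$ where $\chi=1$, in particular on cut elements. Elsewhere $|\phi|\gtrsim1$. Hence $\Psi(\Omega_{s,h})=\Omega_s$.

Write $\hat v=v\circ\Psi$. Integration along the bi-Lipschitz maps $\mathrm{id}+t(\Psi-\mathrm{id})$, $0\le t\le1$, gives
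$$\|\hat v-v\|\lesssim h^2\|\nabla v\|\qquad(v\in H^1(\Omega)).\tag{2.2}$$
For scalars, vectors and matrices put
$$g^\sharp=(\det D\Psi)\hat g,\qquad\sigma^\sharp=(\det D\Psi)D\Psi^{-1}\hat\sigma,\qquad A^\sharp=(\det D\Psi)D\Psi^{-1}\hat AD\Psi^{-\top}.$$
The chain rule and the Piola identity give
$$A^\sharp\nabla\hat v=(A\nabla v)^\sharp,\qquad\sigma^\sharp\cdot\nabla\hat v=(\sigma\cdot\nabla v)^\sharp,\qquad\operatorname{div}\sigma^\sharp=(\operatorname{div}\sigma)^\sharp.\tag{2.3}$$
By (2.1), these pullbacks, and the map $\nabla v\mapsto\nabla\hat v$, are uniformly bounded from $H^j(\Psi(T))$ to $H^j(T)$ for $j\le k$.

The method has two versions:

- **mapped** (any $k$): $\tilde A_s=A_s^\sharp$ and $\tilde f=f^\sharp$;
- **plain** ($k=1$): $\tilde A_s=A_s$ and $\tilde f=f$. Here $\Psi$ appears only in the proofs.

In both, $\tilde B=\beta_s\tilde A_s$ on $\Omega_{s,h}$, and all integrals are over polytopes.

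### 2.2 Local spaces

Let $\Pi_j$ be the $L^2$ projection onto $\mathbb P_j$ over the *whole* element $T$, with $\mathbb P_{-1}=\{0\}$. For uncut $T$ put $S(T)=\mathbb P_k$.

For cut $T$, let $\ell$ be the affine function $\phi_h|_T$, and put $H_T=\{\ell=0\}$ and $n_T=\nabla\ell/|\nabla\ell|$. Given $g\in\mathbb P_{k-2}$, let $S^g(T)$ consist of the functions equal to $p_s\in\mathbb P_k$ on $T_s$ such that
$$p_1=p_2\ \text{ on }H_T,\qquad J_T\cdot n_T=0\ \text{ on }H_T,\qquad\operatorname{div}J_T=g,\tag{2.4}$$
where
$$J_T=\Pi_{k-1}\big(\tilde A_1\nabla p_1-\kappa^{-1}\tilde A_2\nabla p_2\big).$$
Put $S(T)=S^0(T)\subset H^1(T)$. Lemma 5 shows that $\dim S(T)=\dim\mathbb P_k$.

For $k=1$, (2.4) says that $v$ is continuous and that
$$\lambda_T(v):=\beta_s(\Pi_0\tilde A_s)\nabla p_s\cdot n_T$$
is the same for $s=1,2$. In the plain version this is the local space of [1, 2], with element means as the frozen coefficients.

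Let $1\le m\le k$ and $E_m(u)<\infty$. Choose $f_s\in H^{m-1}(\Omega)$ equal to $f$ on $\Omega_s$, with
$$\sum_s\|f_s\|_{H^{m-1}(\Omega)}\le C_f\sum_s\|f\|_{H^{m-1}(\Omega_s)},$$
and put $g_T=\beta_1^{-1}\Pi_{k-2}(f_2-f_1)^\sharp$. If $f\in H^{m-1}(\Omega)$, in particular if $m=1$, we may take $f_1=f_2=f$, so that $g_T=0$.

### 2.3 Global spaces

Let $[v]$ be the jump across a face $F$, oriented by a unit normal $n_F$. On $\partial\Omega$, $[v]=v$. We allow three choices of a space $V_h\subset\prod_TS(T)$ and a set $\mathcal F^*$ of faces.

**(D)** There are no constraints, and $\mathcal F^*$ contains all faces. The unknowns are those of the standard discontinuous Galerkin method.

**(L)** Functions are continuous on the union of the uncut elements and vanish on $\partial\Omega$. The set $\mathcal F^*$ contains the faces of cut elements.

**(E)** Here $d=2$, $k=1$, and $\mathcal F^*$ is as in (L). Each edge $F$ carries one constraint:

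- if $F$ is cut, $[v]=0$ at the cut point;
- if $F$ is uncut and lies between two cut triangles $T,T'$, then $\lambda_T(v)=\lambda_{T'}(v)$;
- otherwise, $\int_F[v]=0$.

The space (E) has exactly one unknown per interior edge. To see this, let $T$ be cut and define $\theta_T\in S(T)$ by
$$\theta_T=\frac{\phi_h}{\beta_s|\nabla\phi_h|\;n_T\cdot(\Pi_0\tilde A_s)n_T}\quad\text{on }T_s.\tag{2.5}$$
A function in $S(T)$ that vanishes at both cut points is a multiple of $\theta_T$. Moreover $\lambda_T(\theta_T)=1$, and $\theta_T$ has nonzero mean on the uncut edge. So the three edge functionals are unisolvent on every triangle.

The affine trial space $V_h^g$ is defined like $V_h$, with $S^{g_T}(T)$ on cut elements. This shift affects only the right-hand side of the linear system.

### 2.4 The scheme and the main theorem

Let $\omega_F$ be the set of elements adjacent to $F$, except that when one is cut and the other uncut we keep only the uncut one. Let $\{\cdot\}$ be the mean of the traces from $\omega_F$. Let $R_F=\prod_{T\in\omega_F}\nabla S(T)$, extended by zero. Define $r_F:L^2(F)\to R_F$ by
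$$(\tilde B\,r_F\gamma,\tau)=\int_F\{\tilde B\tau\}\cdot n_F\,\gamma\qquad\forall\tau\in R_F.\tag{2.6}$$
With $\nabla_h$ the elementwise gradient, set
$$\begin{aligned}a_h(w,v)={}&(\tilde B\nabla_hw,\nabla_hv)-\sum_{F\in\mathcal F^*}\int_F\big(\{\tilde B\nabla w\}\cdot n_F[v]+\{\tilde B\nabla v\}\cdot n_F[w]\big)\\&+\sum_{F\in\mathcal F^*}\Big((2d+3)(\tilde Br_F[w],r_F[v])+h_F^{-1}\int_F\beta_h[w][v]\Big).\end{aligned}$$
No constant has to be chosen sufficiently large. The method is: find $u_h\in V_h^g$ with
$$a_h(u_h,v)=(\tilde f,v)\qquad\forall v\in V_h.\tag{2.7}$$

Put $\mathcal E=E_m(u)$ in the mapped version and $\mathcal E=E_1(u)+\beta_2^{-1/2}\|f\|$ in the plain version.

**Theorem 1.** *Let $1\le m\le k$ and $E_m(u)<\infty$. For each of (D), (L) and (E), problem (2.7) has a unique solution, and the following hold.*

*(a)* $\ \|\beta_h^{1/2}\nabla_h(\hat u-u_h)\|\lesssim h^m\mathcal E$.

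*(b) If $\Omega$ is convex, then* $\|\hat u-u_h\|\lesssim\beta_2^{-1/2}h^{m+1}\mathcal E$.

*(c) For $v\in V_h$,* $\ \beta_2\|v\|^2\lesssim a_h(v,v)\lesssim\beta_2\kappa^2(\min_Th_T)^{-2}\|v\|^2$.

By a change of variables, (a) and (b) also bound $u-u_h\circ\Psi^{-1}$, with the true weight $\beta$.

On quasi-uniform meshes, (c) gives condition number $O(\kappa^2h^{-2})$ in any uniformly $L^2$-stable basis. For (D) and (L), one such basis is orthonormal on each cut element and consists of normalized Lagrange functions elsewhere. We do not claim this stability for the edge basis of (E).

Stein's extension theorem, applied to $u|_{\Omega_s}$ minus its mean, gives $u_s\in H^{m+1}(\Omega)$ with
$$u_s=u\text{ on }\Omega_s,\qquad\|\nabla u_s\|_{H^m(\Omega)}\lesssim M_s:=\|\nabla u\|_{H^m(\Omega_s)}.$$

**Corollary 2.** *If $\Omega$ is convex, the plain method satisfies*
$$\sum_s\beta_s^{1/2}\|\nabla_h(u_s-u_h)\|_{\Omega_{s,h}}\lesssim\frac{h\|f\|}{\beta_2^{1/2}},\qquad\|u-u_h\|+h\|\nabla_h(u-u_h)\|\lesssim\frac{h^2\|f\|}{\beta_2}.$$

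## 3. Tools

**Lemma 3 (weighted trace inequality).** *For cut $T$, $s=1,2$ and $p\in\mathbb P_k$,*
$$\int_{\partial T\cap\Omega_{s,h}}|\phi_h|\,p^2\lesssim\int_{T_s}p^2.$$

*Proof.* The function $\psi=|\phi_h|\mathbf 1_{T_s}$ is Lipschitz on $T$, with $\psi\lesssim h_T$ and $|\nabla\psi|\lesssim1$. The $W^{1,1}$ trace inequality on the whole simplex gives
$$\int_{\partial T}\psi\lesssim\int_T\big(h_T^{-1}\psi+|\nabla\psi|\big)\lesssim|T_s|.$$
The set $T_s$ is convex. By John's theorem, an affine image of it lies between the unit ball and the concentric ball of radius $d$. Equivalence of norms on $\mathbb P_k$ therefore gives
$$|T_s|\,\|p\|_{L^\infty(T_s)}^2\le C(d,k)\|p\|_{T_s}^2.$$
Combine the two estimates. ∎

**Lemma 4 (liftings).** *Let $\gamma\in L^2(F)$.*

*(a) If the elements of $\omega_F$ are uncut, then* $\|\beta_h^{1/2}r_F\gamma\|^2\lesssim h_F^{-1}\|\beta_h^{1/2}\gamma\|_F^2$.

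*(b) If they are cut, then* $\|\beta_h^{1/2}r_F(\phi_h\gamma)\|^2\lesssim h_F\|\beta_h^{1/2}\gamma\|_F^2$.

*Proof.* In (2.6), take $\tau$ to be the lifting itself. For (a), use the usual polynomial trace inequality. For (b), Lemma 3 in each phase gives
$$\|\beta_h^{1/2}\tau\|^2\lesssim\sum_{T\in\omega_F}\big\|(\beta_h|\phi_h|)^{1/2}\tau|_T\big\|_F\,\big\|(\beta_h|\phi_h|)^{1/2}\gamma\big\|_F\lesssim\|\beta_h^{1/2}\tau\|\;h_F^{1/2}\|\beta_h^{1/2}\gamma\|_F.\qquad∎$$

For cut $T$, let $Y=(\mathbb P_{k-1}/\ell\,\mathbb P_{k-2})\times\mathbb P_{k-2}$, with norm
$$\|(a,b)\|_Y=\min_{r\in\mathbb P_{k-2}}\|a-\ell r\|_T+h_T\|b\|_T.$$
Then $\dim Y=\dim\mathbb P_{k-1}$. For $\sigma\in L^2(T)^d$ put
$$\mathcal C\sigma=\big(\Pi_{k-1}\sigma\cdot\nabla\ell,\ \operatorname{div}\Pi_{k-1}\sigma\big)\in Y.$$
An inverse inequality gives $\|\mathcal C\sigma\|_Y\lesssim\|\sigma\|_T$. The last two conditions of (2.4) read
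$$\mathcal C(\tilde A_1\nabla p_1-\kappa^{-1}\tilde A_2\nabla p_2)=(0,g).$$

**Lemma 5 (local Cauchy problem).** *The maps $L_sq=\mathcal C(\tilde A_s\nabla(\ell q))$ are bijections from $\mathbb P_{k-1}$ to $Y$, and $\|q\|_T\lesssim\|L_sq\|_Y$. For each $p_2$ and $g$, exactly one $p_1=p_2+\ell q$ satisfies (2.4). If $g=0$, then*
$$\|q\|_T\lesssim\min\big(\|\nabla p_2\|_T,\ \kappa\|\nabla p_1\|_T\big).\tag{3.1}$$

*Proof.* First replace $\tilde A_s$ by its value $A_0$ at a point of $T$, and rescale $x$ and $\ell$ by $h_T$ so that $T$ has diameter one. We claim that
$$(q,r)\mapsto\|A_0\nabla(\ell q)\cdot\nabla\ell-\ell r\|_T+\|\operatorname{div}A_0\nabla(\ell q)\|_T$$
is a norm on $\mathbb P_{k-1}\times\mathbb P_{k-2}$.

Suppose it vanishes, and let $\alpha=A_0\nabla\ell\cdot\nabla\ell>0$. The first term shows that $\ell$ divides $\alpha q$. If $q\ne0$, write $\ell q=\ell^jz$ with $j\ge2$ and $\ell\nmid z$. Then
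$$\operatorname{div}A_0\nabla(\ell^jz)\equiv j(j-1)\alpha\,\ell^{j-2}z\not\equiv0\pmod{\ell^{j-1}},$$
a contradiction. So $q=0$, and then $r=0$.

This norm depends continuously on $(T,\ell,A_0)$. Up to translation, these parameters lie in a compact set: $T$ is shape regular, $|\nabla\ell|\simeq1$, $\ell$ has a zero in $\overline T$, and $A_0$ is bounded and uniformly elliptic. The lower bound is therefore uniform.

In the original scale, replacing $A_0$ by $\tilde A_s$ changes $L_sq$ by $O(h_T)\|q\|_T$, which is absorbed for $h\le h_0$. Bijectivity follows from the dimension count.

Finally, (2.4) is equivalent to each of
$$L_1q=(0,g)-\mathcal C\big((\tilde A_1-\kappa^{-1}\tilde A_2)\nabla p_2\big),\qquad\kappa^{-1}L_2q=(0,g)-\mathcal C\big((\tilde A_1-\kappa^{-1}\tilde A_2)\nabla p_1\big).$$
This gives the remaining claims. ∎

**Lemma 6 (Hardy inequality, cf. [13]).** *Let $1\le j\le k+1$, and let $z\in H^j(\Omega)$ vanish on $\Gamma$. Then $\|z/\phi\|_{H^{j-1}(\Omega)}\lesssim\|z\|_{H^j(\Omega)}$. If $z$ vanishes on $\Omega_1$ or on $\Omega_2$, then $\|z/\phi^j\|\lesssim\|z\|_{H^j(\Omega)}$.*

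*Proof.* Away from $\Gamma$ this is clear. Near $\Gamma$ use $C^{k+1}$ coordinates $(y,t)$ with $t=\phi$. Then
$$z/t=\int_0^1(\partial_tz)(y,\vartheta t)\,d\vartheta.$$
The dilation $t\mapsto\vartheta t$ has norm at most $\vartheta^{-1/2}$ on $H^{j-1}$, and this is integrable. Iterating the first claim gives the second. ∎

**Averaging.** We use the standard nodal averaging estimate [14]. For each piecewise $\mathbb P_k$ function $\pi$ there is a continuous piecewise $\mathbb P_k$ function $\pi^c$ with
$$\sum_T\big(h_T^{-2}\|\pi-\pi^c\|_T^2+\|\nabla(\pi-\pi^c)\|_T^2\big)\lesssim\sum_Fh_F^{-1}\|[\pi]\|_F^2.$$
The right-hand sum is over interior faces. If boundary faces are included, one can take $\pi^c=0$ on $\partial\Omega$.

Apply this to $\pi=\Pi_kv$, where $v\in H^1(\Omega)$ is elementwise $H^{m+1}$. Since $[\pi]=[\pi-v]$, we obtain a continuous $I_hv$, vanishing on $\partial\Omega$ if $v$ does, with
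$$\sum_T\big(h_T^{-2}\|v-I_hv\|_T^2+\|\nabla(v-I_hv)\|_T^2\big)\lesssim h^{2m}\sum_T|v|_{H^{m+1}(T)}^2.\tag{3.2}$$

**Norms.** Define
$$\|v\|_h^2=\|\beta_h^{1/2}\nabla_hv\|^2+\sum_{\text{all }F}h_F^{-1}\|\beta_h^{1/2}[v]\|_F^2+\sum_{F\in\mathcal F^*}\|\beta_h^{1/2}r_F[v]\|^2,$$
$$\|v\|_*^2=\|v\|_h^2+\sum_Th_T\|\beta_h^{1/2}\nabla v\|_{\partial T}^2.$$
If $v$ is elementwise $H^1$, averaging $\Pi_0v$ gives $v^c\in H_0^1(\Omega)$ with
$$h^{-1}\|v-v^c\|+\|\nabla v^c\|\lesssim\beta_2^{-1/2}\|v\|_h.\tag{3.3}$$

## 4. Robust approximation

**Proposition 7.** *There is $u_I\in V_h^g$ with $\|\hat u-u_I\|_*\lesssim h^mE_m(u)$.*

*Proof.* Put $N_1=M_1+\kappa^{-1}M_2$ and $N_2=M_1+M_2$. Then
$$\kappa^{-1}N_2\le N_1,\qquad\beta_s^{1/2}N_s\le E_m(u).\tag{4.1}$$

**Step 1: factoring the interface conditions.** On $\Omega$ define
$$w=\frac{u_2-u_1}\phi,\qquad J=A_1\nabla u_1-\kappa^{-1}A_2\nabla u_2,\qquad\rho=\frac{J\cdot\nabla\phi}\phi,\qquad\delta=\operatorname{div}J-\frac{f_2-f_1}{\beta_1}.$$
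Both $u_2-u_1$ and $J\cdot\nabla\phi$ vanish on $\Gamma$. Also $\delta=\delta_1-\delta_2$, where
$$\delta_s=\beta_1^{-1}\big(f_s+\operatorname{div}(\beta_sA_s\nabla u_s)\big)$$
vanishes on $\Omega_s$. The equation gives $\|f_s\|_{H^{m-1}(\Omega)}\lesssim\beta_1N_1$. Lemma 6, with Poincaré's inequality for $u_2-u_1$, now yields
$$\|w\|_{H^m(\Omega)}\lesssim N_2,\qquad\|J\|_{H^m(\Omega)}+\|\rho\|_{H^{m-1}(\Omega)}+\|\delta/\phi^{m-1}\|\lesssim N_1.\tag{4.2}$$

**Step 2: the approximant.** On uncut elements of phase $s$, put $u_I=I_h\hat u_s$. On a cut element put
$$p_0=I_h\hat u_1,\qquad q_2=\Pi_{k-1}\hat w,\qquad p_2=p_0+\phi_hq_2.$$
Let $p_1=p_0+\phi_hq_1$ be the partner of $p_2$ in $S^{g_T}(T)$ given by Lemma 5, and set $u_I=p_s$ on $T_s$. This function satisfies the constraints of (D) and (L).

On cut elements $\hat u_2=\hat u_1+\phi_h\hat w$. Hence, on the whole of $T$,
$$\eta_s:=\hat u_s-p_s=\eta_0+\phi_h\gamma_s,\qquad\gamma_1=-q_1,\quad\gamma_2=\hat w-q_2.\tag{4.3}$$
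Here $\eta_0=\hat u_1-I_h\hat u_1$ lies in $H^1(\Omega)$, so it has no interior jumps. We claim that
$$\sum_{T\text{ cut}}\big(\|\gamma_s\|_T^2+h_T^2\|\nabla\gamma_s\|_T^2\big)\lesssim h^{2m}N_s^2.\tag{4.4}$$
For each $s$, (4.4) and (3.2) imply
$$\sum_{T\text{ cut}}\big(h_T^{-2}\|\eta_s\|_T^2+\|\nabla\eta_s\|_T^2+h_T^2|\eta_s|_{H^2(T)}^2\big)\lesssim h^{2m}N_s^2.\tag{4.5}$$
For the $H^2$ term, insert $\Pi_k\hat u_s$ and use an inverse inequality.

For $s=2$, (4.4) follows from the Bramble–Hilbert lemma and (4.2).

**Step 3: proof of (4.4) for $s=1$.** Let $\sigma=\tilde A_1\nabla p_0-\kappa^{-1}\tilde A_2\nabla p_2$. Then
$$L_1q_1=\mathcal C(J^\sharp-\sigma)+\big((0,g_T)-\mathcal CJ^\sharp\big).$$
In the mapped version,
$$J^\sharp-\sigma=A_1^\sharp\nabla\eta_0-\kappa^{-1}A_2^\sharp\nabla\eta_2.$$
By (3.2) and (4.5) for $s=2$, its $L^2$ norm over the cut elements is $\lesssim h^m(M_1+\kappa^{-1}N_2)\lesssim h^mN_1$. In the plain version $m=1$, and $|A_s-A_s^\sharp|\lesssim h$ adds a term $\lesssim hN_1$.

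Next let $e_J=\Pi_{k-1}J^\sharp-J^\sharp$. By (2.3), $J^\sharp\cdot\nabla\ell=\ell\rho^\sharp$, and
$$\Pi_{k-1}J^\sharp\cdot\nabla\ell-\ell\,\Pi_{k-2}\rho^\sharp=e_J\cdot\nabla\ell+\ell(\rho^\sharp-\Pi_{k-2}\rho^\sharp),$$
$$\operatorname{div}\Pi_{k-1}J^\sharp-g_T=\Pi_{k-2}(\operatorname{div}e_J+\delta^\sharp).$$
Since $|\ell|\lesssim h_T$ and $\delta^\sharp=\ell^{m-1}(\delta/\phi^{m-1})^\sharp$, the Bramble–Hilbert lemma gives
$$\|(0,g_T)-\mathcal CJ^\sharp\|_Y\lesssim h_T^m\big(\|J^\sharp\|_{H^m(T)}+\|\rho^\sharp\|_{H^{m-1}(T)}+\|(\delta/\phi^{m-1})^\sharp\|_T\big).$$
Square and sum, and use (4.2) and Lemma 5. An inverse inequality for $q_1$ completes the proof of (4.4).

**Step 4: the norm.** The analogue of (4.5) on uncut elements follows from (3.2). Trace inequalities on whole elements and (4.1) then bound every term of $\|\hat u-u_I\|_*$ except the liftings. Lemma 4(a) bounds the liftings on faces with an uncut neighbour.

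On a face between two cut elements, (4.3) gives
$$[\hat u-u_I]=\phi_h[\gamma_s]\qquad\text{on }F\cap\Omega_{s,h}.$$
By Lemma 4(b), the squared liftings on these faces sum to at most
$$C\sum_s\beta_s\sum_{T\text{ cut}}h_T\|\gamma_s\|_{\partial T}^2\lesssim h^{2m}E_m(u)^2.$$
This proves the proposition for (D) and (L).

**Step 5: the space (E).** Here $k=m=1$. The function $u_I$ is already continuous at the cut points. Two corrections enforce the other constraints.

First let two cut triangles $T,T'$ share an uncut edge. Such pairs are disjoint, since a cut triangle has only one uncut edge. Add $c\,\theta_{T'}$ to $u_I$ on $T'$, where $c=\lambda_T(u_I)-\lambda_{T'}(u_I)$.

To bound $c$, let $G=(\nabla u_2)\circ\Psi\in H^1(\Omega)^2$. Then $|\nabla\hat u_2-G|\lesssim h|G|$, and the vectors $(\Pi_0\tilde A_2)n_T$ on the two triangles differ by $O(h)$. Compare both gradients $\nabla p_2$ with the mean of $G$ on $D=T\cup T'$. Poincaré's inequality gives
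$$|T|^{1/2}|c|\lesssim\beta_2\big(\|\nabla_h\eta_2\|_D+h\|G\|_{H^1(D)}\big).$$
By (2.5), the correction preserves the form (4.3) and changes $\gamma_s$ by a constant of size $O(|c|/\beta_s)$. The total $L^2$ norm of these changes is $\lesssim h(\beta_2/\beta_s)N_2\le hN_s$. So (4.4) and Step 4 remain valid.

Second, let $F$ separate a cut triangle from an uncut triangle $T$. On $T$, add the multiple of the Crouzeix–Raviart basis function of $F$ that cancels the mean jump on $F$. This leaves the other edge means of $T$ unchanged, and it does not affect jumps between cut elements. By scaling and Lemma 4(a), the squared $\|\cdot\|_*$ norm of the total correction is
$$\lesssim\sum_Fh_F^{-1}\|\beta_h^{1/2}[u_I]\|_F^2\le\|\hat u-u_I\|_h^2.\qquad∎$$

## 5. Proof of Theorem 1 and Corollary 2

### 5.1 Stability

Each element has $d+1$ faces. For $v\in V_h$, (2.6) and Young's inequality therefore give
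$$2\Big|\sum_{F\in\mathcal F^*}\int_F\{\tilde B\nabla v\}\cdot n_F[v]\Big|\le\tfrac12\|\tilde B^{1/2}\nabla_hv\|^2+2(d+1)\sum_{F\in\mathcal F^*}\|\tilde B^{1/2}r_F[v]\|^2.$$
On a face outside $\mathcal F^*$, the jump has mean zero and the neighbours are uncut elements of one phase. The trace and Poincaré inequalities bound its contribution to $\|v\|_h$ by the gradient term. Hence
$$a_h(v,v)\simeq\|v\|_h^2\qquad(v\in V_h),\tag{5.1}$$
and (2.7) is uniquely solvable.

Let $\eta,\eta'$ be elementwise $H^1$, and $H^2$ on each $T_s$. The Cauchy–Schwarz inequality gives
$$|a_h(\eta,\eta')|\lesssim\|\eta\|_*\|\eta'\|_*,\qquad|a_h(\eta,v)|\lesssim\|\eta\|_*\|v\|_h\quad(v\in V_h).\tag{5.2}$$
The second bound uses $\int_F\{\tilde B\nabla v\}\cdot n_F[\eta]=(\tilde Br_F[\eta],\nabla_hv)$. No trace inequality for $v$ is needed.

### 5.2 Consistency

Let $\mathcal R_u(v)=a_h(\hat u,v)-(\tilde f,v)$. Since $[\hat u]=0$, this makes sense for all elementwise $H^1$ functions $v$. Let $W$ be the space of such functions whose jumps on faces outside $\mathcal F^*$ vanish in case (L), or have mean zero in case (E).

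**Lemma 8.** *For $v\in W$, $\mathcal R_u(v)=0$ if $k\ge2$, and $|\mathcal R_u(v)|\lesssim h\,\mathcal E\|v\|_h$ if $k=1$. For $z\in H_0^1(\Omega)$ with $E_1(z)<\infty$, $\mathcal R_u(\hat z)=0$ in the mapped version, and $|\mathcal R_u(\hat z)|\lesssim h^2\mathcal E\,E_1(z)$ in the plain version.*

*Proof. Mapped version.* The field $\sigma=(\beta A\nabla u)^\sharp$ lies in $H(\operatorname{div};\Omega)$, is $H^1$ on each $T_s$, and satisfies $-\operatorname{div}\sigma=f^\sharp$. Integration by parts gives
$$\mathcal R_u(v)=\sum_{F\notin\mathcal F^*}\int_F\sigma\cdot n_F[v].$$
This vanishes for (D), for (L), and for $v=\hat z$. For (E), subtract the mean of $\sigma\cdot n_F$ and use the trace and Poincaré inequalities on an adjacent uncut element. This gives the bound $ChE_1(u)\|v\|_h$.

*Plain version.* Since $|A_s-A_s^\sharp|\lesssim h$, the change of coefficient alters the volume and face terms by $\lesssim hE_1(u)\|v\|_h$. For the load, (2.2) and (3.3) give
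$$|(f^\sharp-f,v)|\le|(f^\sharp-f,v-v^c)|+|(f,v^c\circ\Psi^{-1}-v^c)|\lesssim h\beta_2^{-1/2}\|f\|\,\|v\|_h.$$

For the last claim, write $\Psi^{-1}=\mathrm{id}+\xi$, so that $|\xi|\lesssim h^2$ and $|D\xi|\lesssim h$. Changing variables and using (1.1), we get
$$\mathcal R_u(\hat z)=\sum_s\beta_s\int_{\Omega_s}K_s\nabla u\cdot\nabla z+(f,z-\hat z),$$
where
$$\begin{aligned}K_s&=\det(I+D\xi)\,(I+D\xi)^{-1}(A_s\circ\Psi^{-1})(I+D\xi)^{-\top}-A_s\\&=(\operatorname{div}\xi)A_s-D\xi\,A_s-A_sD\xi^\top+O(h^2).\end{aligned}$$
Each term linear in $D\xi$ has the form $\int_{\Omega_s}(\partial_i\xi_j)\,G$, with
$$\|G\|_{W^{1,1}(\Omega_s)}\lesssim\|\nabla u\|_{H^1(\Omega_s)}\|\nabla z\|_{H^1(\Omega_s)}.$$
Integration by parts and the $W^{1,1}$ trace inequality bound it by $Ch^2\|G\|_{W^{1,1}(\Omega_s)}$. So the sum over $s$ is $\lesssim h^2E_1(u)E_1(z)$. Finally, (2.2) gives $|(f,z-\hat z)|\lesssim h^2\beta_2^{-1/2}\|f\|E_1(z)$. ∎

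### 5.3 The energy estimate

Let $v=u_I-u_h\in V_h$. By (5.1), (5.2), Proposition 7 and Lemma 8,
$$\|v\|_h^2\lesssim a_h(u_I-\hat u,v)+\mathcal R_u(v)\lesssim h^m\mathcal E\|v\|_h.$$
Thus
$$\|u_I-u_h\|_h+\|\hat u-u_h\|_h\lesssim h^m\mathcal E,\tag{5.3}$$
which proves (a).

### 5.4 The $L^2$ estimate

We need a regularity bound that is uniform in the contrast. The absorption argument follows Chu, Graham and Hou [15].

**Lemma 9.** *If $\Omega$ is convex and $z$ solves (1.1) with load $\psi\in L^2(\Omega)$, then $E_1(z)\lesssim\beta_2^{-1/2}\|\psi\|$.*

*Proof.* We use the classical $H^2$ estimates for $C^1$ coefficients. These cover the transmission problem across a $C^2$ surface [16, Ch. III], the Dirichlet and conormal problems at a $C^2$ boundary [17, Ch. 2], and the homogeneous Dirichlet problem on a convex domain [17, Theorem 3.2.1.2]. A cutoff separates $\Gamma$ from $\partial\Omega$.

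By scaling, assume $\beta_2=1$. The transmission estimate gives $z\in H^2(\Omega_s)$ and proves the lemma for $\kappa$ in any bounded range. Testing with $z$ gives
$$\|z\|_{H^1(\Omega)}+\kappa^{1/2}\|\nabla z\|_{\Omega_1}\lesssim\|\psi\|.$$
Put $X=\|\nabla z\|_{H^1(\Omega_1)}$. The Dirichlet estimate in $\Omega_2$ gives
$$\|z\|_{H^2(\Omega_2)}\lesssim\|\psi\|+\|z\|_{H^{3/2}(\Gamma)}\lesssim\|\psi\|+X.$$
Apply the conormal estimate in $\Omega_1$, after subtracting the mean of $z$ if $\Omega_1$ is the inner phase. With flux continuity it gives
$$X\lesssim\kappa^{-1}\|\psi\|+\kappa^{-1}\|z\|_{H^2(\Omega_2)}+\|\nabla z\|_{\Omega_1}\lesssim\kappa^{-1/2}\|\psi\|+\kappa^{-1}X.$$
For large $\kappa$ the last term is absorbed, and the lemma follows. ∎

Let $e=\hat u-u_h$. Choose $\psi$ with $\psi^\sharp=e$ in the mapped version and $\psi=e$ in the plain version. Let $z$ be the corresponding solution.

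Apply Proposition 7 to $z$ with $m=1$ and both extensions of the load equal to $\psi$. Together with Lemma 9, this gives $z_I\in V_h$ such that $\zeta=\hat z-z_I$ satisfies
$$\|\zeta\|_*\lesssim h\beta_2^{-1/2}\|e\|.$$
Since $a_h$ is symmetric and $a_h(e,z_I)=\mathcal R_u(z_I)$,
$$\|e\|^2=a_h(\hat z,e)-\mathcal R_z(e)=a_h(\zeta,e)-\mathcal R_z(e)-\mathcal R_u(\zeta)+\mathcal R_u(\hat z).$$
In the first term on the right, split $e=(\hat u-u_I)+(u_I-u_h)$ and use (5.2). For the others use Lemma 8. By Proposition 7 and (5.3), each term is $\lesssim\beta_2^{-1/2}h^{m+1}\mathcal E\|e\|$. This proves (b).

### 5.5 Conditioning

The lower bound in (c) follows from (5.1), (3.3) and Poincaré's inequality.

For the upper bound, let $T$ be cut and $v\in S(T)$, with $p_1-p_2=\ell q$. Let $T_j$ be the larger piece and $T_i$ the other. Write $v=p+\phi_h\gamma$, where $p=p_j$, $\gamma=0$ on $T_j$, and $\gamma=\pm q$ on $T_i$.

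The convex set $T_j$ contains a ball of radius $\simeq h_T$. Hence $\|p\|_T\lesssim\|v\|_T$ and $\|\nabla p\|_T\lesssim\|\nabla v\|_{T_j}$. For either value of $j$, (3.1) gives
$$\beta_i\|q\|_T^2\lesssim\kappa\beta_j\|\nabla p\|_T^2\lesssim\kappa\beta_1h_T^{-2}\|v\|_T^2.$$
The first of these inequalities and $\beta_1\le\kappa\beta_j$ imply
$$h_T\|\beta_h^{1/2}\nabla v\|_{\partial T}^2\lesssim\kappa\|\beta_h^{1/2}\nabla v\|_T^2.$$
So Lemma 4(a) holds on faces between cut elements with an extra factor $\kappa$.

On these faces, apply that bound to $[p]$ and Lemma 4(b) to $\phi_h[\gamma]$. Polynomial inverse and trace inequalities handle all other terms. We obtain
$$\|v\|_h^2\lesssim\kappa\beta_1\sum_Th_T^{-2}\|v\|_T^2\qquad(v\in V_h).$$
Since $\kappa\beta_1=\kappa^2\beta_2$, this proves (c) and completes the proof of Theorem 1. ∎

### 5.6 Proof of Corollary 2

Lemma 9 gives $\mathcal E\lesssim\beta_2^{-1/2}\|f\|$. By (2.1) and (2.2),
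$$\|\nabla(\hat u_s-u_s)\|\lesssim hM_s,\qquad\|\hat u-u\|\lesssim h^2\|\nabla u\|.$$
With Theorem 1, these give the weighted estimate and the $L^2$ estimate.

The sets $\Omega_{s,h}\setminus\Omega_s$ lie in a strip $\Sigma$ of width $O(h^2)$ around $\Gamma$. There $\|G\|_\Sigma\lesssim h\|G\|_{H^1(\Omega)}$, as one sees by integrating the trace inequality over the level sets of $\phi$. Taking $G=\nabla(u_1-u_2)$ gives the unweighted gradient estimate. ∎

## 6. Lower bounds for the edge-mean space

Let $V_h^{\rm mean}$ be the triangular IFE space of [1], in which the mean value is continuous across every edge.

Take $\Omega=(-1,1)^2$, $A_s=I$, $\beta_1=\kappa$ and $\beta_2=1$. Let $Q=(-\frac12,\frac12)\times(-\frac14,\frac14)$, and let $\Gamma$ be a smooth closed curve with $\Omega_1\cap Q=Q\cap\{y<0\}$. Use $N\times N$ squares with $N$ odd, split by parallel diagonals. In this section $h=2/N$. The line $y=0$ bisects one row of squares.

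Fix $\varpi\in C_c^\infty(Q)$, even in $y$ and equal to $1$ on $\frac12Q$. The proofs use only elements inside $\frac12Q$, where the discrete interface of [1] is exact.

**Proposition 10.** *Let $h$ be small.*

*(a) The solution $u=\varpi\,xy/\beta$ has $\|f\|+E_1(u)\le C$ uniformly in $\kappa$. Nevertheless, for $\kappa\ge h^{-2}$,*
$$\inf_{v\in V_h^{\rm mean}}\|\beta^{1/2}\nabla_h(u-v)\|\ge c\,h^{1/2},$$
*with $c>0$ independent of $h$ and $\kappa$.*

*(b) For fixed $\kappa>1$ and $u=\varpi x$, the Galerkin method on $V_h^{\rm mean}$ without face terms has energy error at least $c_\kappa h^{1/2}$.*

Part (a) shows that robustness requires a change of degrees of freedom. Part (b) proves that the rate in [1, Theorem 4.4] is attained, as was observed numerically there.

*Proof.* Choose $2n$ consecutive cut squares well inside $\frac12Q$, with centres $(x_i,0)$ and $\frac1{10}\le nh\le\frac15$. On a cut triangle,
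$$v=c+\tau x+\lambda y/\beta .$$
Its mean over a cut edge with midpoint $(x_0,0)$ is $c+\tau x_0+\lambda h(1-\kappa^{-1})/8$. Let $K_i$ be the triangle of square $i$ that contains the bottom edge. It has three quarters of its area in $\Omega_1$, and the other triangle has one quarter.

(a) The function $u$ is continuous, its flux is $\nabla(\varpi xy)$, and $f=-\Delta(\varpi xy)$. This gives the uniform bounds.

Let $\lambda_i$ be the value of $\lambda$ on $K_i$. Let $a_i$ and $b_i$ be the means of $v$ on the diagonal and on the bottom edge of square $i$. Then
$$a_i-b_i=\lambda_ih(1+3\kappa^{-1})/8,\qquad a_{i+1}-a_i=\tfrac h2(\tau'+\tau''),$$
where $\tau',\tau''$ belong to the two triangles between the diagonals.

Let $D_i$ consist of squares $i$ and $i+1$ and the two squares below them. Put $e_i=\|\beta^{1/2}\nabla_h(u-v)\|_{D_i}$. Midpoint continuity in the two lower squares gives $|b_{i+1}-b_i|\lesssim\|\nabla_hv\|_{D_i\cap\Omega_1}$. The same bound holds for $h|\tau'|$ and $h|\tau''|$. Therefore
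$$|\lambda_{i+1}-\lambda_i|\lesssim h^{-1}\|\nabla_hv\|_{D_i\cap\Omega_1}\lesssim h^{-1}\big(\kappa^{-1/2}e_i+h\kappa^{-1}\big)\le e_i+h^2.$$
On $K_i\cap\Omega_2$ we have $\partial_y(u-v)=x-\lambda_i$, so $|\lambda_i-x_i|\lesssim e_i/h+h$. For $1\le i\le n$,
$$\tfrac1{10}\le x_{i+n}-x_i\le|\lambda_i-x_i|+|\lambda_{i+n}-x_{i+n}|+\sum_{j<2n}|\lambda_{j+1}-\lambda_j|.$$
Averaging over $i$ and using the Cauchy–Schwarz inequality gives
$$1\lesssim h+\sum_{j\le2n}e_j\lesssim h+h^{-1/2}\|\beta^{1/2}\nabla_h(u-v)\|.$$
This proves (a).

(b) Since $\varpi$ is even in $y$, the function $u$ satisfies the interface conditions. Also $f=0$ on $\frac12Q$.

Let $v$ be the sum of the basis functions of the $2n$ diagonals. On the two triangles of each square, $\tau=\pm2/h$ with opposite signs. The area fractions above give
$$|(\beta\nabla u,\nabla_hv)|=nh(\kappa-1).$$
The Galerkin solution satisfies $(\beta\nabla_hu_h,\nabla_hv)=(f,v)=0$. By scaling, $\|\beta^{1/2}\nabla_hv\|\le C_\kappa h^{-1/2}$. The Cauchy–Schwarz inequality gives the claim. ∎
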